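\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[The Jordan property for Lie groups]
{The Jordan property for Lie groups\\ without structure theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Popov's theorem that the connected real Lie groups of a fixed dimension $n$ are uniformly Jordan. It uses only the adjoint representation and the basic correspondence between Lie groups and Lie algebras, and it yields the constant $5^{n^2}$.
\end{abstract}

\maketitle

\subsection*{1.\;Introduction}
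The following terminology comes from \cite{P1} and \cite{MZ}.

\begin{definition}
The \emph{Jordan constant} $J_G$ of a group $G$ is the least $J\leqslant\infty$ such that every finite subgroup of $G$ has a normal abelian subgroup of index at most $J$. The group is \emph{Jordan} if $J_G<\infty$. A family of groups is \emph{uniformly Jordan} if the Jordan constants of its members have a common finite bound.
\end{definition}

Jordan \cite{Jo} showed that $J(n):=J_{{\rm GL}_n(\mathbb C)}$ is finite. Boothby and Wang \cite{BW} extended this to every connected Lie group, with a bound depending on a maximal compact subgroup; see also \cite{Ge}. Meng and Zhang \cite{MZ} bounded the Jordan constant of a connected algebraic group in characteristic zero in terms of its dimension. For Lie groups, Popov proved the following.

\begin{theorem}[{\cite[Cor.\;3]{P2}}]\label{popov}
The connected real Lie groups of dimension $n$ form a uniformly Jordan family. Their Jordan constants do not exceed $J\big(n(2^n+10)\big)$.
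\end{theorem}

His proof first moves a finite subgroup into a maximal compact subgroup $K$, by the Cartan--Iwasawa--Malcev theorem. It then covers $K$ by a product of a torus and simple groups, finds a faithful representation of each simple factor from the classification, and applies Jordan's theorem. If one gives up the explicit bound, the case analysis can be replaced by the finiteness of the number of compact semisimple groups of a given dimension, as is done for algebraic groups in \cite{MZ}. The other ingredients remain, and every earlier proof known to us passes through $K$.

The proof below needs no maximal compact subgroups, tori of maximal rank, roots or faithful representations, and it does not assume Jordan's theorem. We apply the classical matrix argument directly to the adjoint operators. The difficulty is that $\Ad$ does not see the center: elements whose adjoint operators commute need not commute themselves. Lemma \ref{lift} shows that they do commute if one of the operators has finite order and is close to the identity. The result is Theorem \ref{main}, which contains Theorem \ref{popov} and its version for disconnected groups, with a smaller constant.

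The matrix argument, which combines shrinking of commutators with packing of balls, is due to Bieberbach \cite{Bi} and Frobenius \cite{Fr}. We use it with the same norm and radii as in M\"uller's recent account \cite{Mu}. The idea of measuring elements through the adjoint representation goes back to \cite{BW}, where it is used inside $K$. Lemma \ref{center} is classical, and the device in its proof is borrowed from the construction of non-integrable Banach Lie algebras \cite{EK}, \cite{DL}. Our contribution is Lemma \ref{lift} and its use in place of the structure theory.

\subsection*{2.\;Lie groups}
All Lie groups are real and finite-dimensional, and simply connected groups are understood to be connected. We write $G^0$, $Z(G)$ and $\mathfrak g$ for the identity component, center and Lie algebra of $G$, and put $[a,b]:=aba^{-1}b^{-1}$. We use the following textbook facts (see, e.g., \cite{Ho}).
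\begin{enumerate}[\hskip 2.2mm\rm(a)]
\item A connected Lie group $G$ is generated by $\exp\mathfrak g$, satisfies $\ker\Ad=Z(G)$, and is covered by a simply connected Lie group with the same Lie algebra. If $G$ is abelian, it is the product of a vector group and a torus.
\item If $G$ is simply connected, every homomorphism from $\mathfrak g$ to the Lie algebra of a Lie group $Q$ is the differential of a unique homomorphism $G\to Q$.
\item Every finite-dimensional real Lie algebra is the Lie algebra of a Lie group.
\end{enumerate}

\begin{lemma}\label{center}
If $G$ is a simply connected Lie group, then $Z(G)^0$ is torsion-free.
\end{lemma}

\begin{proof}
Otherwise $Z(G)^0$ contains a circle by (a), so $G\times G$ contains a central two-dimensional torus $T$. Choose a line $\mathfrak l\subset{\rm Lie}\,T$ with $\exp\mathfrak l$ dense in $T$. It is an ideal of $\mathfrak g\oplus\mathfrak g$. By (c) and (b), the projection $\mathfrak g\oplus\mathfrak g\to(\mathfrak g\oplus\mathfrak g)/\mathfrak l$ is the differential of a homomorphism of Lie groups $\varphi\colon G\times G\to Q$. This homomorphism is trivial on $\exp\mathfrak l$, hence on $T$. So the line $\mathfrak l=\ker d\varphi$ contains the plane ${\rm Lie}\,T$, which is absurd.
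\end{proof}

\begin{lemma}\label{lift}
Let $G$ be a connected Lie group and $a,b\in G$. Suppose that $\Ad a$ has finite order and that $|\lambda-1|<1$ for all its eigenvalues $\lambda$. If $\Ad a$ commutes with $\Ad b$, then $a$ commutes with $b$.
\end{lemma}

\begin{proof}
The hypotheses persist when $a$ and $b$ are lifted to the universal cover, so we may assume that $G$ is simply connected. Let $m$ be the order of $\Ad a$. The elements $c:=[a,b]$ and $a^m$ are central, whence $c^m=[a^m,b]=1$. By Lemma \ref{center}, it suffices to join $1$ to $c$ by a path in $Z(G)$.

For $\theta\in(-\pi,\pi]$, let $\mathfrak g_\theta\subseteq\mathfrak g\otimes\mathbb C$ be the $e^{i\theta}$-eigenspace of $\Ad a$. Then $\mathfrak g\otimes\mathbb C=\bigoplus_{|\theta|<\pi/3}\mathfrak g_\theta$. For $|\theta|,|\eta|<\pi/3$ we have $|\theta+\eta|<\pi$, and therefore
\[
[\mathfrak g_\theta,\mathfrak g_\eta]\subseteq\mathfrak g_{\theta+\eta},
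\qquad \overline{\mathfrak g_\theta}=\mathfrak g_{-\theta}.
\]
Hence, for real $t$, multiplication by $e^{it\theta}$ on each $\mathfrak g_\theta$ defines an automorphism $\alpha_t$ of the real Lie algebra $\mathfrak g$. It commutes with $\Ad b$, because $\Ad b$ preserves each $\mathfrak g_\theta$.

By (b), $\alpha_t$ is the differential of an automorphism $\sigma_t$ of $G$. Here $\sigma_0$ is the identity and $\sigma_1$ is conjugation by $a$. Writing $b=\prod_j\exp X_j$, we see that $\sigma_t(b)=\prod_j\exp(\alpha_tX_j)$ is continuous in $t$. Finally,
\[
\Ad\sigma_t(b)=\alpha_t(\Ad b)\alpha_t^{-1}=\Ad b.
\]
Thus $t\mapsto\sigma_t(b)b^{-1}$, $0\leqslant t\leqslant1$, is a path in $Z(G)$ from $1$ to $c$.
\end{proof}

Disconnected groups are treated by means of a second notion from \cite{P1}.

\begin{definition}
A group $H$ is \emph{bounded} if the orders of its finite subgroups have a maximum. This maximum is denoted by $b_H$.
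\end{definition}

\begin{theorem}\label{main}
If $G$ is a Lie group of dimension $n$ and $G/G^0$ is bounded, then
\[
J_G\leqslant b_{G/G^0}\,5^{n^2}.
\]
\end{theorem}

\begin{proof}
Let $F\subseteq G$ be a finite subgroup and $F_0:=F\cap G^0$, so that $[F:F_0]\leqslant b_{G/G^0}$. By averaging, choose an $\Ad F$-invariant inner product on $\mathfrak g$. Let $\|\cdot\|$ be the operator norm on $\End\mathfrak g$, and put $|x|:=\|\Ad x-1\|$ for $x\in F$. For $X=\Ad x$ and $Y=\Ad y$ with $x,y\in F$, we have $|[x,y]|=\|XY-YX\|$. The operator $XY-YX$ does not change when we subtract $1$ from $X$ or from $Y$. Hence
\begin{equation}\label{comm}
|[x,y]|\leqslant 2|x||y|\qquad\text{and}\qquad |[x,y]|\leqslant 2|y|.
\end{equation}
The set $S:=\{x\in F_0: |x|<1/2\}$ is stable under conjugation by $F$, so it generates a normal subgroup $A$ of $F$.

\emph{The group $A$ is abelian.} Suppose that some $a\in S$ fails to commute with an element $b\in S$, and choose such a $b$ with $|b|$ minimal. Then $|b|>0$, since $b\notin Z(G^0)$. By \eqref{comm}, $c:=[a,b]$ satisfies $|c|<|b|$. So $c\in S$, and $c$ commutes with $a$ by minimality. The relation $aba^{-1}=cb$ now gives $a^kba^{-k}=c^kb$, and by \eqref{comm},
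\[
|c^k|=|[a^k,b]|\leqslant2|b|<1\quad\text{for all }k.
\]
The average $P$ of the finite group generated by $\Ad c$ therefore satisfies $\|P-1\|<1$, so it is invertible. Since $(\Ad c)P=P$, we get $\Ad c=1$. Lemma \ref{lift}, applied to $G^0$, yields $ab=ba$, a contradiction.

\emph{The index $[F_0:A]$ is at most $5^{n^2}$.} Let $x_1,\dots,x_r$ represent the cosets of $A$ in $F_0$. For $i\neq j$ we have $x_i^{-1}x_j\notin S$, that is,
\begin{equation}\label{sep}
\|\Ad x_i-\Ad x_j\|\geqslant1/2.
\end{equation}
So the open balls of radius $1/4$ around the points $\Ad x_i$ are disjoint. They lie in the ball of radius $5/4$ around $0$ in the $n^2$-dimensional space $\End\mathfrak g$. Comparing volumes gives $r\leqslant5^{n^2}$.
\end{proof}

We now check that this recovers \cite[Thms.\;2, 3 and Cor.\;3]{P2} with their stated constants.

\begin{corollary}
Every $G$ as in Theorem {\rm\ref{main}} is Jordan, and
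\[
J_G\leqslant b_{G/G^0}\,J\big(n(2^n+10)\big)^{b_{G/G^0}}.
\]
In particular, Theorem {\rm\ref{popov}} holds.
\end{corollary}

\begin{proof}
It suffices to show that $5^{n^2}\leqslant J(N)$ for $N:=n(2^n+10)$. For $n=0$ both sides equal $1$. For $n\geqslant1$ we have $N\geqslant\max(12,n^2)$. The symmetric group on $N+1$ letters embeds in ${\rm GL}_N(\mathbb C)$ and has no nontrivial normal abelian subgroup. Hence $J(N)\geqslant(N+1)!\geqslant5^N\geqslant5^{n^2}$.
\end{proof}

\subsection*{3.\;Algebraic groups}
As in \cite{P2}, the theorem carries over to algebraic groups, affine or not.

\begin{theorem}
If $G$ is an algebraic group of dimension $n$ over an algebraically closed field $k$ of characteristic zero, then $J_G\leqslant[G:G^0]\,25^{n^2}$.
\end{theorem}

\begin{proof}
The group $G$ and the points of a given finite subgroup are defined over a countable algebraically closed subfield of $k$, which embeds in $\mathbb C$. So we may take $k=\mathbb C$. Then $G$ is a complex Lie group with $[G:G^0]$ components. In the proof of Theorem \ref{main}, the operators $\Ad x_i$ are now $\mathbb C$-linear, so the volumes can be compared in $\End_{\mathbb C}\mathfrak g$, which has real dimension $2n^2$.
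\end{proof}

\subsection*{4.\;Automorphism and isometry groups}
Two of the geometric applications in \cite{P2} now take the following form.

\begin{theorem}
Let $M$ be a connected manifold.
\begin{enumerate}[\hskip 2.2mm\rm(i)]
\item If $M$ is a Kobayashi hyperbolic complex manifold of complex dimension $n$, then $J_{{\rm Aut}(M)^0}\leqslant5^{(n^2+2n)^2}$.
\item If $M$ is a Riemannian manifold of dimension $n$, then $J_{{\rm Iso}(M)^0}\leqslant5^{(n^2+n)^2/4}$.
\end{enumerate}
\end{theorem}

\begin{proof}
These are Lie groups of dimension at most $n^2+2n$ and $(n^2+n)/2$, respectively (see \cite[Chap.\;V]{K1} and \cite[Chap.\;II]{K2}). Apply Theorem \ref{main}.
\end{proof}

\subsection*{5.\;Concluding remarks}
Let $j(n)$ be the largest Jordan constant of a connected $n$-dimensional Lie group. Structure theory was not needed to show that $j(n)$ is finite, but if it is allowed, the same argument shows that the growth is exponential:
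\[
60^{\lfloor n/3\rfloor}\leqslant j(n)\leqslant27^n.
\]
For the lower bound, put $d=\lfloor n/3\rfloor$. The group ${\rm SO}_3^{\,d}\times\mathbb R^{n-3d}$ contains the product of $d$ icosahedral groups, which has no nontrivial normal abelian subgroup.

For the upper bound, place $F$ in a compact connected subgroup $K$ (see \cite[Chap.\;XV, Thm.\;3.1]{Ho}) and run the proof of Theorem \ref{main} in $K$, with an $\Ad K$-invariant inner product. Every element of $K$ is conjugate to the exponential of a point of the closed fundamental alcove, so $x_i=\exp X_i$ with $\|\ad X_i\|\leqslant2\pi$. Since $\|e^U-e^V\|\leqslant\|U-V\|$ for skew-symmetric $U$ and $V$, it follows from \eqref{sep} that the points $\ad X_i$ are at mutual distances at least $1/2$. Comparing volumes in $\ad\mathfrak k$, whose dimension is at most $n$, gives $r\leqslant(8\pi+1)^n\leqslant27^n$.

\begin{problem}
Is $j(n)\leqslant60^{n/3}$ for every $n$?
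\end{problem}

\end{document}
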